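\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\dl}{\mathrm{d}\log}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Short proofs of invariance and integrability\\ for deformed cluster mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hone and Kouloukas proved that a periodic sequence of cluster mutations still preserves the log-canonical
presymplectic form when the exchange binomials are replaced by arbitrary homogeneous functions of degree one.
We obtain this theorem in a few lines, by showing that a mutation alters only one factor of a single wedge product.
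We also give a proof by hand of its four-dimensional application, the integrability criterion for the deformed
$A_4$ map. A change of variables turns the integrable map into two Adler transformations of the dressing chain,
and the necessity of the conditions on the parameters is read off from three poles. The same change of variables
proves Liouville integrability for type $A$ in every even rank, as conjectured by Grabowski, Hone and Kim.
\end{abstract}

\section{Lyness maps and invariant two-forms}

The five-periodic recurrence of Lyness \cite{lyness} corresponds to the choice $g(y)=y+1$ in the family of maps
$$
(x,y)\mapsto \left(y,\frac{g(y)}{x}\right).
$$
Periodicity is lost for most other choices of $g$, but the form $\dl x\wedge\dl y$ is always preserved, because
\begin{equation}\label{trivial}
\dl y\wedge \dl g(y)=0.
\end{equation}
Here $\dl h$ stands for $\rd h/h$. For ordinary cluster mutations in any rank, an invariant two-form was found by
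Gekhtman, Shapiro and Vainshtein \cite{gsv} and by Fock and Goncharov \cite{fg}. The main general theorem of Hone and
Kouloukas \cite[Theorem 1.3]{hk} extends this to mutations containing an arbitrary function. Their proof expands the
form before and after a mutation, sorts the terms according to signs, applies the chain rule to the exchange function,
and solves the resulting partial differential equation. Our first aim is to show that the theorem reduces at once to
(\ref{trivial}).

Let $B=(b_{ij})$ be a skew-symmetric $N\times N$ integer matrix, and let $\bx=(x_1,\dots,x_N)$ be coordinates with
values in a field such as $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{Q}_p$. To the seed $(B,\bx)$ we attach the two-form
\begin{equation}\label{omega}
\om=\sum_{i<j}b_{ij}\,\dl x_i\wedge\dl x_j .
\end{equation}
Given an index $k$, and writing $[a]_+=\max(a,0)$, put
$$
M_k^{\pm}=\prod_i x_i^{[\pm b_{ki}]_+},\qquad y_k=\frac{M_k^+}{M_k^-}=\prod_i x_i^{b_{ki}}.
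$$
The deformed mutation $\mu_k:(B,\bx)\mapsto(B',\bx')$ changes the sign of row $k$ and column $k$ of $B$, keeps $x_j$
for $j\neq k$, and sets
\begin{equation}\label{mut}
b_{ij}'=b_{ij}+\mathrm{sgn}(b_{ik})[b_{ik}b_{kj}]_+\quad(i,j\neq k),\qquad x_kx_k'=f_k(M_k^+,M_k^-),
\end{equation}
where $f_k$ is differentiable. We work where all the cluster variables are defined and nonzero, and write $\om'$ for
the form attached to $(B',\bx')$.

\begin{lem}\label{key}
For every choice of $f_k$,
\begin{equation}\label{defect}
\om'-\om=\dl y_k\wedge\dl\big(f_k/M_k^+\big).
\end{equation}
\end{lem}

\begin{proof}
For $i,j\neq k$, the rule (\ref{mut}) says that
\begin{equation}\label{minor}
b_{ij}'-b_{ij}=[b_{ki}]_+\,b_{kj}-[b_{kj}]_+\,b_{ki},
\end{equation}
since both sides equal $|b_{ki}|\,b_{kj}$ if $b_{ki}b_{kj}<0$, and vanish otherwise. The right-hand side is the
coefficient of $\dl x_i\wedge\dl x_j$ in $\dl M_k^+\wedge\dl y_k$. So, if $\om_0$ denotes the sum of the terms in
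(\ref{omega}) with $i,j\neq k$, then
\begin{align*}
\om&=\om_0+\dl x_k\wedge\dl y_k,\\
\om'&=\om_0+(\dl M_k^+-\dl x_k')\wedge\dl y_k .
\end{align*}
Subtract, and use $x_kx_k'=f_k$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.3]{hk}}]\label{main}
Suppose that $\mu_{i_\ell}\cdots\mu_{i_1}(B,\bx)=(B,\tilde{\bx})$, where each mutation has an exchange function of the form
\begin{equation}\label{homog}
f_k(M_k^+,M_k^-)=M_k^+\,g_k(M_k^-/M_k^+)
\end{equation}
with $g_k$ differentiable. Then the map $\varphi:\bx\mapsto\tilde{\bx}$ satisfies $\varphi^*\om=\om$.
\end{thm}

\begin{proof}
At each step $f_k/M_k^+=g_k(1/y_k)$ is a function of $y_k$, so (\ref{defect}) vanishes. Hence the form attached to the
last seed, which is $\varphi^*\om$, equals $\om$.
\end{proof}

\begin{remark}
The converse for a single mutation \cite[Lemma 1.1]{hk} is contained in (\ref{defect}) as well. If the monomial $y_k$ is
not constant, then $\rd y_k$ is nowhere zero, so $\om'=\om$ holds exactly when $f_k/M_k^+$ is locally a function of
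$y_k$, which is (\ref{homog}). If $y_k$ is constant, then $M_k^\pm=1$ and there is nothing to prove. The proof of the
theorem also allows a different function at every step, and it covers matrices that recur only up to a permutation
\cite[Remark 1.4]{hk}, because relabelling a seed does not change (\ref{omega}).
\end{remark}

\begin{remark}
The ideas behind Lemma \ref{key} come from the undeformed theory. Formula (\ref{minor}) is a standard form of matrix
mutation \cite{fziv}. The separation of the monomial $M_k^+/x_k$ from the rest of $x_k'$ is due to Fock and Goncharov
\cite{fg}, and for $f_k=M_k^++M_k^-$ the right-hand side of (\ref{defect}) is the image of the Steinberg relation by
which they prove the invariance of a class in $K_2$. Ovsienko \cite{ovs} uses a similar rescaling of $x_k'$ to treat a
two-form with odd variables. What shortens the argument here is reading (\ref{minor}) as a wedge product before
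using the exchange relation, so that $\rd f_k$ never has to be expanded.
\end{remark}

The proof of the main theorem is now complete. Section \ref{typeA} turns to its application to the $A_4$ quiver. There
the proof in \cite{hk} rests on solving for undetermined coefficients and then evaluating a Poisson bracket, and
neither calculation is displayed. We replace them with arguments that can be followed on the page.

\section{Deformed type $A$ maps and the dressing chain}\label{typeA}

\subsection{Quivers of even rank with parameters}

Let $N=2n$, and let $B$ be the exchange matrix of type $A_N$, whose nonzero entries are $b_{i,i+1}=-b_{i+1,i}=1$.
In the sequence $\varphi=\mu_N\cdots\mu_1$, each mutation takes place at a source and merely reverses the adjacent
arrows. Every arrow is reversed twice, so $B$ recurs. Choosing exchange functions linear in $M_k^\pm$, with nonzero
parameters $a_1,b_1,a_N,b_N$, we get the birational map $\varphi:\bx\mapsto\bx'$ defined by
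\begin{equation}\label{AN}
x_1x_1'=b_1+a_1x_2,\qquad x_ix_i'=1+x_{i-1}'x_{i+1}\quad(1<i<N),\qquad x_Nx_N'=b_N+a_Nx_{N-1}'.
\end{equation}
By Theorem \ref{main} it preserves $\om$, and hence the Poisson bracket determined by $B^{-1}$. For $i<j$ this is
\begin{equation}\label{bracket}
\{x_j,x_i\}=\begin{cases}x_ix_j&\text{if $i$ is odd and $j$ is even},\\ 0&\text{otherwise}.\end{cases}
\end{equation}

When $N=4$ and all the parameters equal 1, the map has period 7, so the sum and the product of the seven iterates of
$x_1$ are first integrals. Both are Laurent polynomials. As in \cite{hk}, a \emph{deformation} of either one means a
nonzero linear combination of the monomials that occur in it.

\begin{thm}[{\cite[Theorem 2.5]{hk}}]\label{A4}
For $N=4$, these two integrals deform to a pair of first integrals of (\ref{AN}) in involution if and only if
$b_1=b_4=1$. In that case $\varphi$ is Liouville integrable. With $x_0=a_1$ and $x_5=a_4$, a pair of functionally
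independent commuting integrals is
\begin{align*}
I_1&=a_1a_4\sum_{i=0}^4\frac{x_i^2+x_{i+1}^2+1}{x_ix_{i+1}},\\
I_2&=x_1x_4\left(\frac{a_1}{x_1}+\sum_{i=1}^3\frac{1}{x_ix_{i+1}}+\frac{a_4}{x_4}\right)
\prod_{i=1}^4\frac{x_{i-1}+x_{i+1}}{x_i}.
\end{align*}
\end{thm}

These are the integrals of \cite{hk} with their terms regrouped. The proof of sufficiency is no longer for general even
$N$, so we leave $N$ arbitrary until the last step.

\subsection{Commuting first integrals}

Assume that $b_1=b_N=1$, and set $x_0=x_0'=a_1$ and $x_{N+1}=x_{N+1}'=a_N$. Then (\ref{AN}) becomes the frieze rule
\begin{equation}\label{frieze}
x_ix_i'-x_{i-1}'x_{i+1}=1\qquad(1\le i\le N).
\end{equation}
By analogy with the quiddity sequence of a Conway--Coxeter frieze \cite{cc}, define
$$
u_0=\frac{x_1}{x_0},\qquad u_i=\frac{x_{i-1}+x_{i+1}}{x_i}\quad(1\le i\le N),\qquad
u_{N+1}=\frac{x_N}{x_{N+1}},\qquad u_{N+2}=\sum_{i=0}^N\frac{1}{x_ix_{i+1}} .
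$$
Place these weights on the vertices of a cycle, indexed modulo $N+3$. Give the edge $(i,i+1)$ the weight
$c_i=\la-\kappa_i$, where
$$
\kappa_{-1}=a_1^{-2},\qquad \kappa_0=\dots=\kappa_N=1,\qquad \kappa_{N+1}=a_N^{-2}.
$$
A matching is a set of pairwise disjoint edges, and its weight is the product of the weights of its edges and of the
vertices that it leaves uncovered. Let
$$
T(\la)=H_0\la^{n+1}+H_1\la^n+\dots+H_{n+1}
$$
be the sum of the weights of all matchings. As a polynomial in the $u_i$, this is the generating function of Veselov
and Shabat for the integrals of the dressing chain \cite{vs}. We prove the properties that we need from scratch.

\begin{lem}\label{inv}
The map $\varphi$ preserves $T(\la)$.
\end{lem}

\begin{proof}
Let $p,v,q$ be the weights of three consecutive vertices, and $c,d$ those of the two edges between them. These five
quantities enter $T$ only through
$$
v,\qquad pv+c,\qquad vq+d,\qquad pvq+cq+dp=\frac{(pv+c)(vq+d)-cd}{v}.
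$$
So $T$ is unchanged by Adler's transformation \cite{adler} at the middle vertex,
\begin{equation}\label{adler}
p\mapsto p+\frac{c-d}{v},\qquad q\mapsto q-\frac{c-d}{v},\qquad c\leftrightarrow d .
\end{equation}
Now put $\alpha=1-a_1^{-2}$ and $\beta=1-a_N^{-2}$. The difference of two consecutive relations (\ref{frieze}) gives
$u_i'=u_{i+1}$ for $1\le i<N$. The remaining variables satisfy
\begin{equation}\label{umap}
\begin{aligned}
u_0'&=u_1-\alpha/u_0, &\qquad u_{N+1}'&=u_{N+2}+\alpha/u_0,\\
u_N'&=u_{N+1}+\beta/u_{N+1}', & u_{N+2}'&=u_0-\beta/u_{N+1}' .
\end{aligned}
\end{equation}
Indeed, the left column restates (\ref{frieze}) for $i=1$ and $i=N$. For the right column, divide (\ref{frieze}) by
$x_ix_{i+1}$, or by $x_{i-1}'x_i'$, and sum over $i$. The sums telescope to
$$
\frac{x_N'}{a_N}-\frac{a_1}{x_1}=u_{N+2}-\frac{1}{a_1x_1},\qquad
\frac{x_1}{a_1}-\frac{a_N}{x_N'}=u_{N+2}'-\frac{1}{a_Nx_N'},
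$$
as required. The first row of (\ref{umap}) is the transformation (\ref{adler}) at vertex $0$, and the second row is
(\ref{adler}) applied next at vertex $N+2$. After these two steps, vertex $i+1$ has weight $u_i'$ and edge $(i+1,i+2)$
has weight $c_i$, for every $i$. Rotating the cycle back by one place does not affect $T$.
\end{proof}

\begin{lem}\label{comm}
For all $\la$ and $\nu$, we have $\{T(\nu),T(\la)\}=0$.
\end{lem}

\begin{proof}
We first find the brackets of the $u_i$. Put $r_i=x_{i+1}/x_i$ for $0\le i\le N$, and $w=u_{N+2}$. By (\ref{bracket}),
for $0\le j\le N+1$ the bracket $\{\log r_i,\log x_j\}$ equals $(-1)^{i+1}$ if $j\le i$ is odd or $j>i$ is even, and
vanishes otherwise. Hence
$$
\{r_i,r_j\}=(-1)^{i+j}r_ir_j\quad(i<j),\qquad \{\log r_i,\log(x_jx_{j+1})\}=(-1)^{i+1}+\delta_{ij},
$$
and the second formula yields
$$
\{r_i,w\}=(-1)^ir_iw-x_i^{-2},\qquad \{r_{i-1}^{-1},w\}=(-1)^ir_{i-1}^{-1}w+x_i^{-2}.
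$$
Since $u_0=r_0$, $u_{N+1}=r_N^{-1}$ and $u_i=r_i+r_{i-1}^{-1}$ for $1\le i\le N$, adding these gives the bracket of the
dressing chain,
\begin{equation}\label{ubracket}
\{u_i,u_{i+l}\}=(-1)^lu_iu_{i+l}+\kappa_i\,\delta_{l,1}-\kappa_{i-1}\,\delta_{l,N+2}\qquad(1\le l\le N+2).
\end{equation}

Let $T_i=\partial T/\partial u_i$, which is the sum over matchings of the cycle with vertex $i$ deleted. Let $e_i$ be
the total weight of the matchings of the whole cycle that use the edge $(i,i+1)$. Sorting matchings by what happens at
vertex $i$, we find
$$
u_iT_i=T-e_{i-1}-e_i,\qquad c_iT_{i+1}-u_ie_i=c_{i-1}T_{i-1}-u_ie_{i-1}.
$$
In the second identity, both sides are $c_{i-1}c_i$ times the sum over matchings with $i-1,i,i+1$ deleted. As $N$ is
even, the first identity gives $\sum_{l=1}^{N+2}(-1)^lu_{i+l}T_{i+l}=e_i-e_{i-1}$. Therefore, by (\ref{ubracket}) and the
second identity,
$$
\{u_i,T\}=u_i(e_i-e_{i-1})+\kappa_iT_{i+1}-\kappa_{i-1}T_{i-1}=\la\,(T_{i+1}-T_{i-1}).
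$$
We finish with the usual bi-Hamiltonian argument \cite{magri,vs}. The last formula shows that
$$
\{T(\nu),T(\la)\}=\la W,\qquad W=\sum_i\big(T_i(\nu)T_{i+1}(\la)-T_{i+1}(\nu)T_i(\la)\big).
$$
Both the bracket and $W$ are antisymmetric polynomials in $\la$ and $\nu$. So $\la W=\nu W$, and $W=0$.
\end{proof}

\begin{thm}\label{even}
For every $N=2n$ and all nonzero $a_1,a_N$, the map (\ref{AN}) with $b_1=b_N=1$ is Liouville integrable, with
independent commuting integrals $H_0,\dots,H_{n-1}$.
\end{thm}

\begin{proof}
Only independence remains. Use $r_0,\dots,r_{N-1}$ as coordinates, order their Laurent monomials lexicographically, and
put $X=r_0\cdots r_{N-1}$. The leading monomials of $u_{N+1},u_0,u_1,\dots,u_{N-1}$ are
$$
X\succ r_0\succ r_1\succ\dots\succ r_{N-1},
$$
all greater than 1, while those of $u_N$ and $u_{N+2}$ are $r_{N-1}^{-1}$ and $r_0^{-1}$.

For $0\le k<n$, the function $H_k$ is a linear combination of products of at most $2k+1$ distinct $u_i$, in which
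$u_{N+1}u_1\cdots u_{2k}$ has coefficient 1. Any other such product has a smaller leading monomial. This is clear unless
it contains both $u_{N+1}$ and $u_0$. In that case the vertex $N+2$ between them is also uncovered, $u_0u_{N+2}$ has
leading monomial 1, and at most $2k-2$ factors remain besides $u_{N+1}$, so the claim holds again.

Thus $H_k$ has leading monomial $Xr_1\cdots r_{2k}$. These $n$ monomials are multiplicatively independent, so distinct
monomials in $H_0,\dots,H_{n-1}$ have distinct leading terms. The $H_k$ are therefore algebraically independent, and
hence functionally independent.
\end{proof}

\subsection{The conditions for the $A_4$ quiver}

\begin{proof}[Proof of Theorem \ref{A4}]
Suppose that $b_1=b_4=1$. A matching of the 7-cycle with three edges is determined by its uncovered vertex. At $\la=1$,
all edges have weight zero except the two at vertex 6, whose weights are $\alpha$ and $\beta$. So
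$$
H_0=\sum_{i=0}^6u_i=\frac{I_1}{a_1a_4},\qquad
T(1)=u_0u_1\cdots u_5\left(u_6+\frac{\alpha}{u_0}+\frac{\beta}{u_5}\right)=\frac{I_2}{a_1a_4}.
$$
By Lemmas \ref{inv} and \ref{comm}, $I_1$ and $I_2$ are commuting integrals. They are independent, since their leading
monomials are $X$ and $Xr_1r_2$. When $a_1=a_4=1$, we have $\alpha=\beta=0$, so $\varphi$ permutes
$u_0=x_1,u_1,\dots,u_6$ cyclically, and $I_1,I_2$ are the sum and the product of the iterates of $x_1$. Their
expressions are subtraction-free, so no new monomials appear for other values of $a_1,a_4$.

For the converse, we show that a deformation of the sum alone forces $b_1=b_4=1$. Such an integral has the form
$$
J=\sum_{i=0}^4\left(p_i\frac{x_{i+1}}{x_i}+q_i\frac{x_i}{x_{i+1}}\right)+\sum_{i=1}^3\frac{s_i}{x_ix_{i+1}},
$$
where in this formula $x_0$ and $x_5$ are read as 1. The terms containing $x_1$ are $x_1S(x_2)+R(x_2)/x_1$, with
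$S(y)=p_0+q_1/y$ and $R(y)=p_1y+q_0+s_1/y$.

Take as coordinates the cluster reached halfway through $\varphi$, namely $(t,y,z,x_4)=(x_1',x_2',x_3,x_4)$. Then
$x_2=(1+tz)/y$ and $x_1=(b_1+a_1x_2)/t$, while $x_3'$ and $x_4'$ do not involve $t$. So $J(\bx)=J(\bx')$ implies that
$$
x_1S(x_2)+\frac{R(x_2)}{x_1}+\frac{p_2z+s_2/z}{x_2}+\frac{q_2x_2}{z}-tS(y)-\frac{R(y)}{t}
$$
is independent of $t$. In particular it has no pole at $t=0$, $t=-1/z$ or $t=\infty$, which gives in turn
$$
R(y)=\Big(b_1+\frac{a_1}{y}\Big)(p_0+q_1y),\qquad
p_2z+\frac{s_2}{z}=b_1q_1z+\frac{s_1}{b_1z},\qquad
\frac{p_1}{a_1}+\frac{q_2}{y}=p_0+\frac{q_1}{y}.
$$
Comparing coefficients, we obtain
\begin{equation}\label{chain}
b_1s_2=s_1=a_1p_0=p_1=b_1q_1=b_1q_2=p_2,\qquad q_0=b_1p_0+a_1q_1 .
\end{equation}
Thus $q_2=s_2$ and $p_2=b_1s_2$.

The system (\ref{AN}) is symmetric under $x_i\leftrightarrow x_{5-i}'$, $(a_1,b_1)\leftrightarrow(a_4,b_4)$. On the
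coefficients of $J$ this acts by $p_i\leftrightarrow q_{4-i}$, $s_i\leftrightarrow s_{4-i}$, so we also have $p_2=s_2$ and
$q_2=b_4s_2$. Hence $s_2=b_1s_2=b_4s_2$. If $s_2$ were zero, then (\ref{chain}) and its mirror image would give $J=0$.
Therefore $b_1=b_4=1$.
\end{proof}

\section{Concluding remarks}

The variables $u_i$ were suggested by a geometric picture, on which none of the proofs depend. Write
$x_i=\det(P,Q_i)$ for plane vectors with $\det(Q_i,Q_{i+1})=1$. Then $P,Q_0,\dots,Q_{N+1}$ form a centroaffine polygon
whose two sides at $P$ carry the parameters $a_1,a_N$, and $\varphi$ recuts it at two vertices. Recutting of centroaffine
polygons, and its relation to the integrals of the dressing chain, are due to Arnold, Fuchs and Tabachnikov
\cite{aft}. The polynomial $T$, the transformation (\ref{adler}) and the bracket (\ref{ubracket}) all go back to
\cite{adler,vs}. We have not seen them connected with deformed cluster maps before.

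Grabowski, Hone and Kim \cite{ghk} studied the two-parameter deformed maps of type $A$ in even rank. They proved
Liouville integrability in rank 6, showed that the algebraic entropy vanishes in every even rank, and conjectured
Liouville integrability in general, which is Theorem \ref{even}. Their three-parameter family in rank 6 is not treated
here. Nor are the separate results of \cite{hk} on the $A_3$ quiver and on Laurentification. It would be interesting to
recover the tau functions of \cite{ghk,hk} from the dressing chain.

\end{document}
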